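\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}

\title{Large Deviations of the Spectrum of\\ Random Inner-product Kernel Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
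Let $A$ be the $n$-by-$n$ matrix with zero diagonal and entries $n^{-1/2}k(x_i^Tx_j/\sqrt p)$, where the vectors $x_i\in\R^p$ have i.i.d.\ sub-Gaussian coordinates and $n\asymp p^\ell$. The theorem of Cheng and Singer and its extensions give the almost sure limit of the spectral distribution of $A$. We strengthen this convergence to a full large deviation principle, for locally bounded kernels with power-type growth, which may be discontinuous. When $n\asymp p$, the speed is $n^{3/2}$ for every non-affine kernel of subquadratic growth, and $n^{1+1/r}$ for kernels that grow like the $r$-th power, $r\ge2$. For general $\ell$ the transition is at $r=2\ell$. Above the transition the rate function does not depend on the law of the data. Below it the rate function can depend on that law, although the limiting spectrum does not.
\end{abstract}

\section{Introduction}

Kernel methods read the structure of a data set from the spectrum of a matrix of pairwise similarities. To judge an observed spectrum one needs to know what pure noise typically produces, and also how unlikely it is that noise produces something else. This paper is about the second question.

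Let $x_1,\dots,x_n\in\R^p$ have i.i.d.\ coordinates with mean $0$ and variance $1$. For a function $k:\R\to\R$, the random inner-product kernel matrix is
\begin{equation}\label{eq:A}
A_{ij}=\begin{cases}n^{-1/2}k(\xi_{ij}),&i\ne j,\\0,&i=j,\end{cases}
\qquad \xi_{ij}=\frac{x_i^Tx_j}{\sqrt p}.
\end{equation}
We write $ESD_A$ for its empirical spectral distribution.

After the work of El Karoui \cite{ElK} on smooth kernels, Cheng and Singer \cite{CS} proved that for Gaussian data and $n\asymp p$, $ESD_A$ converges almost surely to a law given by a cubic equation. Do and Vu \cite{DV} extended this to non-Gaussian data, and Fan and Montanari \cite{FM} studied the spectral norm. The regime $n\asymp p^\ell$ was treated for integer $\ell$ by Lu and Yau \cite{LY} and Misiakiewicz \cite{Mis}. Dubova, Lu, McKenna and Yau \cite{DLMY} covered every $\ell>0$ and all i.i.d.\ coordinates with finite moments. Cao and Zhu \cite{CZ} treated sparse threshold kernels.

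These results describe the typical spectrum. For the probability of a macroscopic deviation, the martingale decomposition in \cite{CS} gives the bound $e^{-cn}$; see also \cite{GL}. For Gaussian Wigner and Wishart matrices there is a large deviation principle (LDP) with speed $n^2$ \cite{BG,HP}. To our knowledge, neither an LDP for $ESD_A$ nor its speed was known for any nonlinear kernel.

Our main result, Thm.~\ref{thm:main}, is a full LDP for $ESD_A$. The typical spectrum of $A$ is that of a Wishart matrix plus a Wigner matrix, but the speed is not $n^2$. There are two cheaper ways to move the spectrum.
\begin{itemize}
\item[(1)] Add to each $x_i$ a vector of length about $p^{1/4}$ from a common low-dimensional space. This shifts all the $\xi_{ij}$ by the entries of a positive semidefinite matrix $K$. The shift has low rank, so a linear kernel does not see it. For a nonlinear kernel it changes the Hermite coefficients that determine the bulk. The cost is of order $n\sqrt p$.
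\item[(2)] If $k$ grows like the $r$-th power, make about $n$ of the $\xi_{ij}$ as large as $n^{1/(2r)}$. This adds to $A$ a sparse matrix with entries of order one. The cost is of order $n^{1+1/r}$.
\end{itemize}
We show that there is no other mechanism at these speeds. We also find the exact costs, and show that they add when the two speeds agree. Some hypothesis on the large values of $k$ is needed: under the original conditions of \cite{CS} the deviation probability is $e^{-n\omega_n}$ with $\omega_n\to\infty$, and $\omega_n$ can grow arbitrarily slowly (Prop.~\ref{prop:CS}).

Both mechanisms have precedents. Deka, Luo and Wu \cite{DLW} found the order $\exp(-\Theta(\min(n^2,n\sqrt p)))$ for the upper tail of the edge count of a dense random geometric graph, and their lower bound biases one coordinate of all the points. The second mechanism is the one found by Bordenave and Caputo \cite{BC} for Wigner matrices with independent stretched-exponential entries. The role of sharp sub-Gaussian laws in Remark~\ref{rk:J} parallels their role in the work of Guionnet and Husson \cite{GH} on the largest eigenvalue.

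Sec.~\ref{sec:review} recalls the tools that we use. Sec.~\ref{sec:main} states the main theorem and gives examples, Sec.~\ref{sec:proof} proves it, and Sec.~\ref{sec:disc} lists the cases that remain open. The appendices contain the supporting proofs.

Notations: $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, $\|\cdot\|_F$ the Frobenius norm and $\tr$ the normalized trace. For an $n$-by-$n$ array $B$ and $V\subset[n]=\{1,\dots,n\}$,
\[
\av{B}_V=\frac1{n^2}\sum_{i,j\in V,\ i\ne j}B_{ij},\qquad \av{B}=\av{B}_{[n]}.
\]
Inside these brackets, functions and powers act entrywise. The variable $\zeta$ is standard normal, and $h_l$ are the orthonormal Hermite polynomials. The constants $c,C$ depend only on the model and may change from line to line. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with all auxiliary parameters fixed.

\section{Review of Spectral Distances and Relative Entropy}\label{sec:review}

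\subsection{A Distance between Spectra}

For probability measures on $\R$, let $d(\mu,\mu')$ be the supremum of $|\int f\,d\mu-\int f\,d\mu'|$ over all $f$ with Lipschitz constant and total variation at most $1$. This distance metrizes weak convergence.

Let $B,B'$ be self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\varphi$, for example symmetric matrices with $\varphi=\tr$. We write $d(B,B')$ for the distance between their spectral distributions. For every projection $e$,
\begin{equation}\label{eq:dist}
d(B,B')\le\varphi(1-e)+\varphi\big((e(B-B')e)^2\big)^{1/2}.
\end{equation}
Indeed, put $B''=B+e(B'-B)e$. The Hoffman--Wielandt inequality bounds $d(B,B'')$ by the second term. Since $eB''e=eB'e$, interlacing bounds $d(B'',B')$ by the first. See \cite[Appendix A]{BS} for matrices and \cite{BiV,BeV} for the general case. Taking for $e$ the projection onto the kernel of $B-B'$ gives the usual rank inequality.

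\subsection{Relative Entropy}

The relative entropy $H(Q|P)=\E_Q\log(dQ/dP)$ is convex in $Q$, obeys the chain rule, and bounds the square of the total variation distance. For a function $F$ and an event $\Omega$,
\begin{align}
\E_QF&\le H(Q|P)+\log\E_Pe^F,\label{eq:DV}\\
-\log P(\Omega)&\le\frac{H(Q|P)+\log2}{Q(\Omega)}.\label{eq:ent}
\end{align}
If $Q=P(\cdot\,|\,\Omega)$, then $H(Q|P)=-\log P(\Omega)$.

\section{Large Deviations of Inner-product Kernel Matrices}\label{sec:main}

\subsection{Model and Notations}

Let $x=(x_{\alpha i})$ be the $p$-by-$n$ matrix with columns $x_i$. Its entries are i.i.d.\ with a fixed law $P_0$ of mean $0$ and variance $1$, and $P$ is the law of $x$. Put $\Lambda(\theta)=\log\int e^{\theta y}dP_0(y)$, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. We assume the following.
\begin{enumerate}
\item {\bf(C.Data)} $\sigma^2:=\sup_{\theta\ne0}2\Lambda(\theta)/\theta^2<\infty$, and $n/p^\ell\to\kappa\in(0,\infty)$ for a real $\ell>0$.
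\item {\bf(C.Growth)} $k$ is Borel and locally bounded. There are $r>1$ with $r\ge2\ell$, and real numbers $c_\pm$, possibly zero, such that
\[
k(y)=\psi(y)+o(|y|^r)\quad(|y|\to\infty),\qquad \psi(y)=(c_+\1_{y>0}+c_-\1_{y<0})|y|^r.
\]
\item {\bf(C.Regularity)} Either $P_0$ has a bounded density, or $k$ is continuous Lebesgue almost everywhere.
\end{enumerate}
For Gaussian data the last condition is automatic. When $\ell>1/2$, every locally bounded kernel that is $o(|y|^{2\ell})$ satisfies (C.Growth) with $r=2\ell$ and $\psi=0$. Set
\[
s=n^{1/r},\qquad \tau=\lim\frac{\sqrt p}{s}=\begin{cases}\kappa^{-1/(2\ell)},&r=2\ell,\\ \infty,&r>2\ell.\end{cases}
\]
We often use that $s=O(\sqrt p)$, $s\log n=o(n)$ and $\log n=o(s)$.

Let $a_l(t)=\E\,k(\zeta+t)h_l(\zeta)$ be the Hermite coefficients of the shifted kernel, and put $b(t)=(\sum_{l>\ell}a_l(t)^2)^{1/2}$. If $\ell$ is an integer, put $a(t)=a_\ell(t)$ and $\beta=\sqrt{\ell!\,\kappa}$. Otherwise put $a(t)=0$ and $\beta=0$.

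Let $\cG$ be a standard semicircular element. Let $\cW$ be the centered Marchenko--Pastur element whose free cumulants are $0,1,\beta,\beta^2,\dots$. We take $\cG$, $\cW$ and the matrix algebra $(M_q,\tr)$ to be free, and write $e_1,\dots,e_q$ for the diagonal matrix units. For real symmetric $q$-by-$q$ matrices $K$ and $S$, let $\mu_k(K,S)$ be the spectral distribution of
\begin{equation}\label{eq:free}
S+\sum_{i,j=1}^qe_i\big(a(K_{ij})\cW+b(K_{ij})\cG\big)e_j.
\end{equation}
The law $\mu_0=\mu_k(0,0)$ of $a(0)\cW+b(0)\cG$ is the limit found in \cite{CS,LY,DLMY}.

The elements $e_i\cW e_j$ and $e_i\cG e_j$ have $L^2$ norm $1/q$, and are orthogonal to each other and to $M_q$. So \eqref{eq:dist} and Parseval's identity give, for $V\subset[q]$,
\begin{multline}\label{eq:stab}
d\big(\mu_k(K,S),\mu_{\tilde k}(\tilde K,\tilde S)\big)\le\frac{|V^c|}q\\
+\Big(\frac1{q^2}\sum_{i,j\in V}\E\big[k(\zeta+K_{ij})-\tilde k(\zeta+\tilde K_{ij})\big]^2+\frac1q\sum_{i,j\in V}(S_{ij}-\tilde S_{ij})^2\Big)^{1/2}.
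\end{multline}

\subsection{Statement of the Main Theorem}

A \emph{pattern} is a pair $(K,Y)$ of real symmetric matrices of the same arbitrary size $q$, where $K$ is positive semidefinite and $Y$ has zero diagonal. Its law and its cost are
\[
\mu_{K,Y}=\mu_k(K,\psi(Y)),\qquad \cC(K,Y)=\tau J(K)+\frac{\|Y\|_F^2}{4q}.
\]
Here $\psi$ acts entrywise, $\infty\cdot0=0$, and
\begin{equation}\label{eq:J}
J(K)=\inf\Big\{\frac1q\sum_{m}t_m\sum_{i=1}^q\Lambda^*(\phi_m(i))\ :\ K=\sum_mt_m\phi_m\phi_m^T\Big\}.
\end{equation}
The infimum is over finite sums with $t_m>0$ and vectors $\phi_m\in\Lambda'(\R)^q$.

\begin{theorem}[large deviations of the spectrum]\label{thm:main}
Assume (C.Data), (C.Growth) and (C.Regularity). Then $ESD_A$ satisfies an LDP in the weak topology, with speed $n^{1+1/r}$ and rate function
\begin{equation}\label{eq:I}
I(\mu)=\lim_{\eps\downarrow0}\ \inf\big\{\cC(K,Y):\ d(\mu_{K,Y},\mu)<\eps\big\}.
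\end{equation}
That is, for every Borel set $\Gamma$ of probability measures,
\[
-\inf_{\Gamma^\circ}I\le\liminf\frac{\log P(ESD_A\in\Gamma)}{n^{1+1/r}}\le\limsup\frac{\log P(ESD_A\in\Gamma)}{n^{1+1/r}}\le-\inf_{\overline\Gamma}I.
\]
The level sets of $I$ are compact, and $\mu_0$ is its only zero.
\end{theorem}

Almost sure convergence to $\mu_0$ follows by the Borel--Cantelli lemma.

\begin{remark}\label{rk:J}
We have $\Lambda^*(y)\ge y^2/(2\sigma^2)$, and $\Lambda^*(y)\sim y^2/2$ as $y\to0$. The second fact applies in \eqref{eq:J} after scaling the $\phi_m$ down and the $t_m$ up. Hence
\begin{equation}\label{eq:Jb}
\frac{\tr K}{2\sigma^2}\le J(K)\le\frac{\tr K}2.
\end{equation}
For sharp sub-Gaussian data, meaning $\sigma=1$, this gives $J(K)=\frac12\tr K$. Gaussian, Rademacher and uniform coordinates are examples. For $q=1$ and any $\sigma$, $J(t)=t/(2\sigma^2)$. Indeed, $\Lambda^*(y)\ge cy^2$ on $\Lambda'(\R)$ implies $\Lambda(\theta)\le\theta^2/(4c)$ for all $\theta$.
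\end{remark}

\begin{remark}
The laws $\mu_k(K,S)$ can be computed from the operator-valued $R$-transform \cite{MS}. For large $|z|$ the Stieltjes transform is $\tr\mathsf m$, where the $q$-by-$q$ matrix $\mathsf m\sim-z^{-1}$ solves
\[
-\mathsf m^{-1}=z-S+\operatorname{diag}_i\Big(\big[\mathsf aD(1+\beta\mathsf aD)^{-1}\mathsf a\big]_{ii}+\sum_jb(K_{ij})^2D_{jj}\Big),
\]
with $\mathsf a=(a(K_{ij}))$ and $D=q^{-1}\operatorname{diag}(\mathsf m)$. For $\ell=q=1$ and $K=S=0$, replace $k$ by $k/\sqrt\gamma$, where $\gamma=1/\kappa$. This gives the cubic equation of \cite{CS}. The proofs below do not use this remark.
\end{remark}

The conditions in \cite{CS} allow a kernel $k(\cdot\,;p)$ that depends on $p$, and they control only its second moment. Let $a_{l,p}$ be its coefficients in the orthonormal polynomials of the law of $\xi_{12}$. The conditions are that $a_{0,p}=0$, that $a_{1,p}$ and $\E k(\xi_{12};p)^2$ converge, and that the expansion converges in $L^2$ uniformly for large $p$. The next statement gives the best possible bound in this class. It is proved in Appendix~\ref{app:CS}.

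\begin{proposition}\label{prop:CS}
Let the data be Gaussian, $p/n=\gamma$, and $A_{ij}=p^{-1/2}k(\xi_{ij};p)\1_{i\ne j}$. Assume the conditions of \cite{CS}, and let $\mu_0$ be the limit law. Then for every $\eps>0$,
\[
n^{-1}\log P\big(d(ESD_A,\mu_0)>\eps\big)\to-\infty.
\]
Conversely, for every sequence $\omega_n\to\infty$ there are such a kernel and an $\eps>0$ for which this probability is at least $e^{-n\omega_n}$ for large $n$.
\end{proposition}

\subsection{Examples}\label{sec:ex}

The following corollaries are proved in Appendix~\ref{app:rate}. The first says that the speed in Thm.~\ref{thm:main} is the true one. Put $\nu(t)=a(t)^2+b(t)^2$.

\begin{corollary}[exact speed]\label{cor:speed}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\psi\ne0$;
\item[(ii)] $r=2\ell$, $\ell$ is an integer, and $k$ is not a.e.\ equal to a polynomial of degree at most $\ell$;
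\item[(iii)] $r=2\ell$, and $\nu$ is not constant on $[0,\infty)$.
\end{itemize}
Then $-\log P(d(ESD_A,\mu_0)>\eps)\asymp n^{1+1/r}$ for every sufficiently small $\eps>0$.
\end{corollary}

\subsubsection{Example: bounded kernels}

For $k=Sign$ and $p/n\to\gamma$, we have $a(t)=\sqrt{2/\pi}\,e^{-t^2/2}$ and $\nu(t)=1-\operatorname{erf}(t/\sqrt2)^2$. The speed is $n^{3/2}$. For Gaussian or Rademacher data the cost of $K$ is $\frac12\sqrt\gamma\tr K$. Other data laws can have a different rate function, as the next result shows.

\begin{corollary}[failure of universality]\label{cor:nonuniv}
Let $k$ be bounded, $r=2\ell>1$ and $\nu'(0)\ne0$. Let $\mu_t$ be the law of $a(t)\cW+b(t)\cG$. Then
\[
I(\mu_t)=\frac{\tau t}{2\sigma^2}+O(t^2)\qquad\text{as }t\downarrow0.
\]
In particular, the rate function determines $\sigma$.
\end{corollary}

This applies, for instance, to $\ell=1$ and $k=\1_{(1,\infty)}$.

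\subsubsection{Example: polynomials of high degree}

A polynomial of degree $r\ge2$ with $r>2\ell$ is covered by the next statement, which has the same form as the formula in \cite{BC}. The symbol $\boxplus$ denotes free additive convolution.

\begin{corollary}\label{cor:sparse}
Let $r>2\ell$ and $c_*=\max|c_\pm|>0$. Then $I$ does not depend on $P_0$, and it is finite only at measures of the form $\mu_0\boxplus\rho$. Moreover
\[
I(\mu_0\boxplus\rho)\ge\frac14\int|y/c_*|^{2/r}\,d\rho(y),
\]
with equality when $\rho$ is symmetric.
\end{corollary}

\section{Proof of the Main Theorem}\label{sec:proof}

In Secs.~\ref{sec:couple}--\ref{sec:rough} we study an arbitrary sequence of laws $Q=Q_n$ of the matrix $x$ such that
\begin{equation}\label{eq:H}
H:=H(Q|P)\le Mns
\end{equation}
for a constant $M$. For the upper bound (Sec.~\ref{sec:upper}), $Q$ is $P$ conditioned on a rare event. For the lower bound (Sec.~\ref{sec:lower}), $Q$ is an explicit tilt of $P$. The two stated properties of $I$ are in Lemma~\ref{lem:good}. We fix an exponent $r'$ with $\max(2,2\ell)<r'<2r$.

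\subsection{Coupling with Typical Data}\label{sec:couple}

We couple the entries one at a time, as in Marton's method \cite{Mar}. In addition, we split each entry into a sub-Gaussian martingale difference and a remainder that is controlled by the entropy.

\begin{lemma}\label{lem:couple}
Assume \eqref{eq:H}. There are a coupling of $x\sim Q$ with $x^0\sim P$ and a decomposition $x=w+u$ with the following properties. Put
\[
\xi^0=\frac{(x^0)^Tx^0}{\sqrt p},\quad\eta=\frac{w^Tw}{\sqrt p},\quad Z=\frac{w^Tu}{\sqrt p},\quad U=\frac{u^Tu}{\sqrt p},
\]
so that $\xi=\eta+U+Z+Z^T$.
\begin{itemize}
\item[(a)] $\E\|u\|_F^2\le CH$ and $\E\|x-x^0\|_F^2=o(np)$.
\item[(b)] $\E|\eta_{ij}|^m\le C_m$ for $i\ne j$ and every $m$.
\item[(c)] With probability $1-o(1)$, we have $\max|w_{\alpha i}|\le\log n$, $\|w\|^2\le C(n+p)$, and $\|w^Tv\|_{\ell^{r'}}\le C\sqrt p\,|v|$ for all $v\in\R^p$.
\item[(d)] $\av{Z^2}\to0$ and $\av{(\xi-\xi^0-U)^2}\to0$ in probability.
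\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1. One entry.} Fix $c>0$ with $\int e^{2cy^2}dP_0<\infty$. Let $y$ have density $f$ with respect to $P_0$, and relative entropy $h=\int(f\log f-f+1)\,dP_0$. The integrand is nonnegative. Outside the set $G=\{f(y)\le e^{2+cy^2}\}$ it is at least $(1+cy^2)f$. Hence
\[
\E y^2\1_{G^c}\le h/c,\qquad \E e^{cy^2}\1_G\le C.
\]
Also $(\E y)^2\le2\sigma^2h$, by \eqref{eq:DV} for linear $F$. Define
\[
w=y\1_G-\E y\1_G,\qquad u=y-w=y\1_{G^c}-\E y\1_{G^c}+\E y.
\]
Then $\E u^2\le Ch$ and $\E e^{tw}\le e^{Ct^2}$ for all $t$, with $C$ independent of $f$.

Couple $y$ maximally with $y^0\sim P_0$. Then $\E\min(|w-y^0|,1)\le\Pr(y\ne y^0)+\E|u|\le C\sqrt h$. The eighth moments of $w$ and $y^0$ are bounded, so the Cauchy--Schwarz inequality gives $\E(w-y^0)^4\le Ch^{1/4}$.

{\bf Step 2. The matrix.} Order the entries column by column. Apply Step 1 successively to the $Q$-conditional law of each entry given the earlier ones. This produces $x\sim Q$ and $x^0\sim P$. By the chain rule, the expected conditional entropies $h_{\alpha i}$ sum to $H=o(np)$. Jensen's inequality now gives (a).

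The entries of $w$ are conditionally sub-Gaussian martingale differences. So, given the earlier columns, $w_j^Tv$ is sub-Gaussian with parameter $C|v|$. Taking $v=w_i/\sqrt p$ for $i<j$ gives (b). The first two bounds in (c) follow from a union bound and the usual net argument.

For the third, fix a unit vector $v$ and put $z_j=w_j^Tv$. The coordinates with $|z_j|\le\log n$ have $\ell^{r'}$ norm at most $n^{1/r'}\log n=o(\sqrt p)$. For the others, successive conditioning gives
\[
\E\exp\Big(c\sum_jz_j^2\1_{|z_j|>\log n}\Big)\le(1+Ce^{-c\log^2n})^n\le2.
\]
So their $\ell^2$ norm, and hence their $\ell^{r'}$ norm, is at most $C\sqrt p$ outside probability $6^{-p}$. A $\frac12$-net of the unit sphere with at most $5^p$ points completes (c).

For $i<j$, the terms $w_{\alpha i}w_{\alpha j}-x^0_{\alpha i}x^0_{\alpha j}$ are martingale differences in $\alpha$. Their second moments are at most $C(h_{\alpha i}^{1/8}+h_{\alpha j}^{1/8})$. Thus $\E\av{(\eta-\xi^0)^2}\le C(H/np)^{1/8}\to0$. Finally $\av{Z^2}\le\|w\|^2\|u\|_F^2/(n^2p)$, which is $O(s/p+s/n)$ in probability. This proves (d).
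\end{proof}

\subsection{A Uniform Law of Large Numbers}

Let $\mathcal D_n(N)$ be the set of pairs $(K,S)$ of real symmetric $n$-by-$n$ matrices such that all entries are bounded by $N$, the matrix $K$ is constant on the blocks of some partition of $[n]$ into at most $N$ classes, and $S$ has at most $N$ nonzero entries in each row. For a bounded Lipschitz function $g$, put $\bar g(t)=\E g(\zeta+t)$, and let $A_g(\xi)$ be the matrix \eqref{eq:A} with kernel $g$. Define
\[
F_{K,S}(\xi)=d\big(ESD_{A_g(\xi+K)+S},\,\mu_g(K,S)\big)+\big|\av{g(\xi+K)-\bar g(K)}\big|.
\]

\begin{lemma}\label{lem:LLN}
For fixed $g$ and $N$, $\ \sup_{\mathcal D_n(N)}\E_PF_{K,S}(\xi)\to0$.
\end{lemma}

The proof is in Appendix~\ref{app:LLN}. In the upper bound $K$ and $S$ will depend on the data, so we need a stronger form.

\begin{lemma}\label{lem:unif}
Under $P$, $\ \sup_{\mathcal D_n(N)}F_{K,S}(\xi)\to0$ in probability.
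\end{lemma}

\begin{proof}
By \eqref{eq:dist} and \eqref{eq:stab}, rounding the entries of $K$ and $S$ toward zero to multiples of $1/n$ changes $F_{K,S}$ by $O(1/n)$. There are $e^{O(n\log n)}$ rounded pairs. If the lemma fails, then along a subsequence there are $\eps>0$ and deterministic pairs $(K,S)$ with $P(F_{K,S}>\eps)\ge e^{-O(n\log n)}$.

Let $Q$ be $P$ conditioned on this event, so that $H=O(n\log n)$. In the coupling of Lemma~\ref{lem:couple},
\[
\E\av{U^2}^{1/2}\le\E\tr U\le CH/(n\sqrt p)\to0.
\]
Hence $\av{(\xi-\xi^0)^2}\to0$ in probability, and by \eqref{eq:dist} so does $F_{K,S}(\xi)-F_{K,S}(\xi^0)$. But $F_{K,S}(\xi)>\eps$ almost surely, while $F_{K,S}(\xi^0)\to0$ in probability by Lemma~\ref{lem:LLN}.
\end{proof}

\subsection{Large Entries and Rough Kernels}\label{sec:rough}

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:H} and let $\eps>0$. There is $R=R(\eps,M)$ such that, for large $n$, the following holds with probability at least $1-\eps$. The bounds in Lemma~\ref{lem:couple}(c) hold, $\|u\|_F^2\le Rns$, and there is $V\subset[n]$ with $|V^c|\le\eps n$ such that:
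\begin{itemize}
\item[(a)] $|u_i|^2\le Rs$, $|x_i|^2/p=1+o(1)$ and $|\xi_{ij}|\le R\sqrt s$, uniformly over distinct $i,j\in V$; also $\av{\xi^2}_V\le R$;
\item[(b)] $\av{|\xi|^{2r}\1_{T<|\xi|\le\delta\sqrt s}}_V\le R(T^{-1}+\delta^{2r-r'})$ for all $T,\delta>0$;
\item[(c)] if $\delta\ge4s^{-1/4}$, at most $R\delta^{-r'}n$ ordered pairs of distinct $i,j\in V$ have $|\xi_{ij}|>\delta\sqrt s$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:couple} and Markov's inequality, there is $R_0$ such that $\|u\|_F^2\le R_0ns$ and $\av{|\eta|^{2r+1}}\le R_0$ outside probability $\eps/2$. With probability $1-o(1)$ we also have the bounds of Lemma~\ref{lem:couple}(c), $\av{Z^2}\le1$, and $\max_{i\ne j}|\eta_{ij}|\le s^{1/4}$.

By Lemma~\ref{lem:couple}(a), $\E\,n^{-1}\sum_i\big||x_i|^2/p-1\big|\le\eps_n^2$ for some positive $\eps_n\to0$. Let $V$ be the set of $i$ with $|u_i|^2\le2R_0s/\eps$ and $\big||x_i|^2/p-1\big|\le\eps_n$. Outside a further event of probability $o(1)$, $|V^c|\le\eps n$.

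Write $\xi=\xi'+\xi''$ with $\xi'=\eta+U$ and $\xi''=Z+Z^T$. The entries of $U$ on $V\times V$ are bounded. For $j\in V$, the $j$-th column of $Z$ has $\ell^{r'}$ norm at most $C|u_j|$. So there is $R'=R'(\eps,M)$ such that, for distinct $i,j\in V$,
\[
|\xi'_{ij}|\le2s^{1/4},\quad \av{|\xi'|^{2r+1}}_V\le R',\quad|\xi''_{ij}|\le R'\sqrt s,\quad\av{|\xi''|^{r'}}_V\le R's^{r'/2}/n.
\]
This gives (a) and (c). If $T<|\xi_{ij}|\le\delta\sqrt s$, then $|\xi'_{ij}|$ or $|\xi''_{ij}|$ is at least $|\xi_{ij}|/2$. Therefore
\[
|\xi_{ij}|^{2r}\le T^{-1}|2\xi'_{ij}|^{2r+1}+(\delta\sqrt s)^{2r-r'}|2\xi''_{ij}|^{r'}.
\]
Averaging and using $s^r=n$ gives (b).
\end{proof}

The next lemma is a deterministic regularity lemma, in the spirit of \cite{FK}.

\begin{lemma}\label{lem:block}
For $R_1,\eps,\eps_1>0$ there is $q$ with the following property. Let $U$ be positive semidefinite, with $U_{ii}\le R_1$ for $i\in V$. After removing at most $\eps n$ indices from $V$, one can partition the remaining set $V'$ into at most $q$ classes, each of size at least $\eps n/q$, so that
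\[
\av{(U-\Pi U\Pi)^2}_{V'}\le\eps_1^2.
\]
Here $\Pi$ is the orthogonal projection of $\R^n$ onto the span of the indicators of the classes.
\end{lemma}

\begin{proof}
The restriction of $U$ to $V\times V$ has trace at most $R_1n$. Keeping only its $m$ largest eigenvalues changes it by at most $R_1n/\sqrt m$ in Frobenius norm. What is kept is the Gram matrix of vectors $f_i\in\R^m$ with $|f_i|^2\le R_1$. Choose $m$ large. Cut the ball of radius $\sqrt{R_1}$ into $q$ cells of small diameter, and classify $i$ by the cell that contains $f_i$. On $V\times V$, the matrix $U$ is then within $\eps_1n$ of a block-constant matrix in Frobenius norm. Discard the classes of size less than $\eps n/q$. On $V'\times V'$, the best block-constant approximation of $U$ is $\Pi U\Pi$.
\end{proof}

Condition (C.Regularity) is used only in the following lemma. Put $k_T=k\1_{[-T,T]}$.

\begin{lemma}\label{lem:smooth}
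For $T,M,\eps>0$ there is a bounded Lipschitz function $g$ such that, for every sequence $Q$ satisfying \eqref{eq:H},
\[
\sup_t\E(k_T-g)^2(\zeta+t)\le\eps,\qquad\limsup\E_Q\av{(k_T-g)^2(\xi)}\le\eps.
\]
\end{lemma}

\begin{proof}
Approximate $k_T$ in $L^1(\R)$ by a compactly supported Lipschitz $g$ with $|g|\le\sup|k_T|$. The set $\Delta=\{(k_T-g)^2\ge\eps/2\}$ then has arbitrarily small Lebesgue measure. If $k$ is a.e.\ continuous, the closure of $\Delta$ is compact and has the same measure. It therefore suffices to prove the following claim.

\emph{For $\eps,M>0$ there is $\delta_0>0$ such that $\limsup\E_Q\av{\1_\Delta(\xi)}\le C\eps$ for every Borel set $\Delta$ of measure at most $\delta_0$, provided that $\Delta$ is compact or $P_0$ has a bounded density.}

{\bf Case 1. $\Delta$ is compact.} Take $\delta_0=\eps$, and a Lipschitz function $f$ with $\1_\Delta\le f\le1$ and $\int f\le2\eps$. Then $\sup_t\E f(\zeta+t)\le\eps$. On the event of Lemma~\ref{lem:tail}, apply Lemma~\ref{lem:block} with $\eps_1=\eps/(1+\operatorname{Lip}f)$, and put $K=\Pi U\Pi$. Then
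\[
\av{\1_\Delta(\xi)}\le4\eps+\av{f(\xi^0+K)}+\operatorname{Lip}f\cdot\big(\eps_1+\av{(\xi-\xi^0-U)^2}^{1/2}\big).
\]
The pair $(K,0)$ lies in $\mathcal D_n(N)$ for a fixed $N$. Lemmas~\ref{lem:unif} and~\ref{lem:couple}(d) give the claim.

{\bf Case 2. $P_0$ has a bounded density.} Averaging $Q$ over permutations of the columns preserves \eqref{eq:H} and $\E_Q\av{\1_\Delta(\xi)}$. So we may assume that the columns are exchangeable. Let $m=\lceil c_0s\rceil$, where $c_0=c_0(\eps,M)>0$ is so small that $m^2R/p\le\eps/16$ for large $n$. For a set $\mathcal I$ of $m$ indices, let $\mathcal I'$ be a largest subset on which the Gram matrix $(x_i^Tx_j/p)$ has all eigenvalues at least $1/2$. Ties are broken lexicographically.

First choose $\mathcal I$ uniformly at random. On the event of Lemma~\ref{lem:tail}, the off-diagonal part of the Gram matrix of $\mathcal I\cap V$ has expected squared Frobenius norm at most $m^2R/p$. So its norm is at most $1/4$ with conditional probability at least $1-\eps$, and then $|\mathcal I'|\ge|\mathcal I\cap V|$. Thus $\E(m-|\mathcal I'|)\le3\eps m$. By exchangeability the same bound holds for $\mathcal I=[m]$, which we now fix.

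Let $H_j$ be the expected relative entropy of the law of $x_j$ given $x_1,\dots,x_{j-1}$. By convexity and exchangeability, $H_j$ is nondecreasing in $j$. Hence $H_{m+1}\le H/(n-m)\le2Ms$.

We use a theorem of Rudelson and Vershynin \cite[Thm.~1.1]{RV}: if independent coordinates have densities bounded by $C_0$, then the orthogonal projection of the vector onto any $j$-dimensional subspace has density at most $(CC_0)^j$. Fix $x_1,\dots,x_m$, and let $x_{m+1}$ have law $P_0^{\otimes p}$. For $\mathcal J\subset\mathcal I'$, the vector $(\xi_{i,m+1})_{i\in\mathcal J}$ then has density at most $C^{|\mathcal J|}$. Expanding the product gives
\[
\E_{x_{m+1}}\prod_{i\in\mathcal I'}\big(1+\delta_0^{-1}\1_\Delta(\xi_{i,m+1})\big)\le(1+C)^m.
\]
Apply \eqref{eq:DV} conditionally, with $F$ the logarithm of this product. By exchangeability,
\[
\E_Q\av{\1_\Delta(\xi)}\le\frac1m\sum_{i\le m}Q(\xi_{i,m+1}\in\Delta)\le3\eps+\frac{2M/c_0+C}{\log(1/\delta_0)}.
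\]
It remains to choose $\delta_0$ small.
\end{proof}

\subsection{Proof of the Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $\Omega_n$ be events with $H=-\log P(\Omega_n)\le Mns$, and let $0<\eps<1/4$. For large $n$ there are a matrix $x\in\Omega_n$ and a pattern $(K,Y)$ such that the kernel matrix $A$ of $x$ satisfies
\[
d(ESD_A,\mu_{K,Y})\le C\eps,\qquad\cC(K,Y)\le\frac H{ns}+2\eps.
\]
\end{proposition}

This implies the upper bound. Let $\Gamma$ be closed, and suppose that $-(ns)^{-1}\log P(ESD_A\in\Gamma)$ tends to $M_0<\infty$ along a subsequence. Letting $\eps\to0$ in the proposition, we get patterns whose laws approach $\Gamma$ and whose costs have upper limit at most $M_0$. By Lemma~\ref{lem:good} these laws have a limit point $\mu$. Then $\mu\in\Gamma$ and $I(\mu)\le M_0$.

\begin{proof}[Proof of Prop.~\ref{prop:upper}]
Let $Q=P(\cdot\,|\,\Omega_n)$, and use the coupling of Lemma~\ref{lem:couple}.

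{\bf Step 1. Choice of constants.} Take $R$ from Lemma~\ref{lem:tail}, and $R_1$ with $(R+1)s/\sqrt p\le R_1$. Choose $T$ large and $\delta$ small so that
\[
R(T^{-1}+\delta^{2r-r'})\le\eps^2,\qquad\sup_{|t|\le R_1}\E(k-k_T)^2(\zeta+t)\le\eps^2,
\]
and $|k(y)|\le C|y|^r$ for $|y|>T$. Take $g$ from Lemma~\ref{lem:smooth}, with $\eps^3$ in place of $\eps$. Put $\eps_1=\eps/(1+\operatorname{Lip}g)$, and take $q$ from Lemma~\ref{lem:block}. Finally let $\eps_2>0$ be small in terms of $\eps_1$, $R_1$ and $M$.

We work on the intersection of the event of Lemma~\ref{lem:tail} with the events
\begin{equation}\label{eq:events}
\av{(k_T-g)^2(\xi)}\le\eps^2,\qquad\av{(\xi-\xi^0-U)^2}\le\eps_1^2,\qquad\sup_{\mathcal D_n(N)}F_{K,S}(\xi^0)\le\eps,
\end{equation}
where $N$ is large in terms of the constants above. This intersection has probability at least $1-2\eps-o(1)$.

{\bf Step 2. The pattern.} Call a pair of distinct $i,j\in V$ \emph{large} if $|\xi_{ij}|>\delta\sqrt s$. Remove from $V$ the indices that have more than $R\delta^{-r'}/\eps$ large partners, and then apply Lemma~\ref{lem:block}. We call the remaining set $V$ again, so $|V^c|\le3\eps n$. For large pairs in $V$, let $Y_{ij}$ be $\xi_{ij}/\sqrt s$ rounded toward zero to a multiple of $1/n$. All other entries of $Y$ are zero. Thus $Y$ has bounded entries and $O(1)$ nonzero entries in each row.

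If $r>2\ell$, let $\hat x$, $\theta$ and $\phi$ be the zero $p$-by-$n$ matrix, and let $K=0$.

If $r=2\ell$, then $s\asymp\sqrt p$, so $(n+p)\log n=o(ns)$. Let $\hat x$ be $x\Pi$ with its entries rounded toward zero to multiples of $1/(np)$. Define $\theta$ and $\phi$ entrywise, and then $K$, by
\[
\Lambda'(\theta)+\eps_2\theta=\hat x,\qquad\phi=\Lambda'(\theta),\qquad K=\phi^T\phi/\sqrt p.
\]
The first equation has a unique solution because $\Lambda'$ is increasing. Since $\Lambda'(0)=0$, both $|\phi|$ and $\eps_2|\theta|$ are at most $|\hat x|$ entrywise. Also $\theta=\theta\Pi$.

We have $\|w\Pi\|_F^2\le Cq(n+p)=o(ns)$. Each nonzero column of $w\Pi$ is repeated at least $\eps n/q$ times, so its squared length is $o(s)$. Therefore $|\hat x_i|^2\le(R+1)s$ for large $n$.

In both cases it follows that $|K_{ij}|\le R_1$, $\|\theta\|_F^2=O(ns)$ and $(K,\psi(Y))\in\mathcal D_n(N)$. Moreover $(\theta,Y)$ lies in a deterministic set of cardinality $e^{o(ns)}$. Indeed, there are $n^{O(n)}$ choices for $Y$ and the partition. When $r=2\ell$, there are $n^{O(p)}$ further choices for $\hat x$.

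{\bf Step 3. The cost.} Put $\lambda=\sqrt{s/p}=O(p^{-1/4})$. For each deterministic $(\theta,Y)$ in the above set, define
\[
L_{\alpha j}=\lambda\sum_{i<j}x_{\alpha i}Y_{ij},\qquad
\Theta_{\alpha j}=\theta_{\alpha j}+L_{\alpha j}\1\Big\{|\theta_{\alpha j}|+|L_{\alpha j}|\le\frac1{\log n}\Big\},
\]
and $\mathcal M=\sum_{\alpha,j}(\Theta_{\alpha j}x_{\alpha j}-\Lambda(\Theta_{\alpha j}))$. Since $\Theta_{\alpha j}$ depends only on the columns before the $j$-th, $\E_Pe^{\mathcal M}=1$. Also $dQ/dP\le e^H$. By Markov's inequality and a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:mart}
\mathcal M\le H+\eps ns\quad\text{for all }(\theta,Y)\text{ in the set}.
\end{equation}
Fix an outcome for which $x\in\Omega_n$, \eqref{eq:mart} holds, and the events of Step 1 hold. We evaluate $\mathcal M$ at the pair built in Step 2.

By Lemma~\ref{lem:tail}(a), $x_i^Tx_j/p=\1_{i=j}+o(1)$ uniformly on $V\times V$. Since the rows of $Y$ have bounded support,
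\begin{equation}\label{eq:L}
\|L\|_F^2=\frac s2\|Y\|_F^2+o(ns),\qquad \Tr L^Tx=\sqrt s\sum_{i<j}Y_{ij}\xi_{ij}=\frac s2\|Y\|_F^2+o(ns).
\end{equation}
If $\theta\ne0$, then $r=2\ell$ and $\|x\|\le\|w\|+\|u\|_F=O(\sqrt{ns})$. So $\|L\|=O(\lambda\sqrt{ns})$. Since $\theta$ has rank at most $q$,
\begin{equation}\label{eq:cross}
|\Tr L^T\theta|\le\sqrt q\,\|\theta\|_F\|L\|=o(ns).
\end{equation}
This is the reason that the two costs add.

Let $\mathcal B$ be the set of entries at which the indicator in $\Theta$ vanishes. Since $\|\theta\|_F^2+\|L\|_F^2=O(ns)$, it has $O(ns\log^2n)$ elements. Over any set of that size, the sum of the $x_{\alpha j}^2$ is $O(ns\log^4n)$, because $|w_{\alpha j}|\le\log n$ and $\|u\|_F^2\le Rns$. By the sparsity of $Y$, $\sum_{\mathcal B}L_{\alpha j}^2=O(\lambda^2ns\log^4n)$. Consequently
\[
\sum_{\mathcal B}|L_{\alpha j}|\big(|x_{\alpha j}|+|\theta_{\alpha j}|+|L_{\alpha j}|\big)=O(\lambda ns\log^4n)=o(ns).
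\]
Outside $\mathcal B$, the expansion $\Lambda(t)=t^2/2+O(t^3)$ gives entrywise
\[
\Lambda(\theta+L)=\Lambda(\theta)+\theta L+L^2/2+o(1)(\theta^2+L^2).
\]
Combining these estimates with \eqref{eq:L} and \eqref{eq:cross}, we get
\[
\mathcal M=\sum_{\alpha,j}\big(\theta_{\alpha j}x_{\alpha j}-\Lambda(\theta_{\alpha j})\big)+\frac s4\|Y\|_F^2+o(ns).
\]
Since $\theta=\theta\Pi$, we may replace $x$ here by $x\Pi$, and then by $\hat x$ at a cost $o(ns)$. Entrywise, $\theta\hat x-\Lambda(\theta)=\Lambda^*(\phi)+(\hat x-\phi)^2/\eps_2$. Thus \eqref{eq:mart} becomes
\begin{equation}\label{eq:cost}
\sum_{\alpha,j}\Lambda^*(\phi_{\alpha j})+\frac{\|\hat x-\phi\|_F^2}{\eps_2}+\frac s4\|Y\|_F^2\le H+\eps ns+o(ns).
\end{equation}
The rows of $\phi$, with weights $p^{-1/2}$, are admissible in \eqref{eq:J}. Hence $J(K)\le(n\sqrt p)^{-1}\sum\Lambda^*(\phi_{\alpha j})$, and \eqref{eq:cost} gives the bound on $\cC(K,Y)$.

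{\bf Step 4. The spectrum.} If $r=2\ell$, then \eqref{eq:cost} and $\|\hat x-u\Pi\|_F^2=o(ns)$ give $\|\phi-u\Pi\|_F^2\le\eps_2(M+2)ns$. By the choice of $\eps_2$,
\[
\|K-\Pi U\Pi\|_F\le p^{-1/2}\big(\|\phi\|_F+\|u\Pi\|_F\big)\|\phi-u\Pi\|_F\le Cn\sqrt{R_1(M+2)\eps_2}\le\eps_1n.
\]
If $r>2\ell$, then $K=0$ and $\av{U^2}_V\le(Rs/\sqrt p)^2\to0$. In both cases $\av{(\xi-\xi^0-K)^2}_V^{1/2}\le3\eps_1$.

On $V\times V$, split $k(\xi_{ij})$ according to whether $|\xi_{ij}|$ is at most $T$, lies in $(T,\delta\sqrt s\,]$, or exceeds $\delta\sqrt s$. The first part is $k_T(\xi)$. By \eqref{eq:events} and the last bound, it is within $4\eps$ of $g(\xi^0+K)$ in the norm $\av{(\cdot)^2}_V^{1/2}$. The second part has norm at most $C\eps$, by Lemma~\ref{lem:tail}(b). The third part is carried by the $O(n)$ large pairs. For these, $n^{-1/2}k(\xi_{ij})=\psi(Y_{ij})+o(1)$ uniformly, by (C.Growth) and $s^{r/2}=\sqrt n$. So \eqref{eq:dist} gives
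\[
d\big(A,\ A_g(\xi^0+K)+\psi(Y)\big)\le C\eps.
\]
By \eqref{eq:events}, the spectral distribution of the second matrix is within $\eps$ of $\mu_g(K,\psi(Y))$. By \eqref{eq:stab}, that law is within $2\eps$ of $\mu_{K,Y}$.
\end{proof}

\subsection{Proof of the Lower Bound}\label{sec:lower}

Fix a pattern $(K,Y)$ of size $q$ and finite cost. Fix a representation $K=\sum_mt_m\phi_m\phi_m^T$ as in \eqref{eq:J}, and write $\phi_m=\Lambda'(\theta_m)$. If $\tau=\infty$, then $K=0$ by \eqref{eq:Jb}, and we take the empty sum. We construct $Q$ such that
\begin{equation}\label{eq:lowgoal}
\frac{H(Q|P)}{ns}\to\frac\tau q\sum_{m,i}t_m\Lambda^*(\phi_m(i))+\frac{\|Y\|_F^2}{4q},\qquad ESD_A\to\mu_{K,Y}\ \text{in $Q$-probability}.
\end{equation}
By \eqref{eq:ent} and the definitions of $J$ and $I$, this proves the lower bound for open sets.

Divide the columns into groups of $q$, and let $\bar\imath\in[q]$ be the position of column $i$ in its group. Fewer than $q$ columns are left over. They keep their original law, and can be ignored by \eqref{eq:dist}. Each row of each group is a vector $y\in\R^q$. Under $Q$ these vectors are independent, with the following densities with respect to $P_0^{\otimes q}$.
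\begin{itemize}
\item For each $m$, we reserve $\lfloor t_m\sqrt p\rfloor$ rows. There the density is proportional to $e^{\theta_m^Ty}$. The mean is $\phi_m$, and the relative entropy is $\sum_i\Lambda^*(\phi_m(i))$.
\item In all other rows the density is proportional to $\exp(\lambda\sum_{i<j}Y_{ij}y_iy_j)$, where $\lambda=\sqrt{s/p}$.
\end{itemize}
The second density exists for small $\lambda$, by (C.Data). Expanding in $\lambda$, its relative entropy is $\frac14\lambda^2\|Y\|_F^2+O(\lambda^3)$. Likewise $\E y_i=O(\lambda^2)$, and $\E y_iy_j=\lambda Y_{ij}+O(\lambda^2)$ for $i\ne j$. Summing the entropies gives the first part of \eqref{eq:lowgoal}.

Couple each vector $y$, independently and maximally, with a vector of law $P_0^{\otimes q}$. This defines $x^0\sim P$. Outside the $O(\sqrt p)$ reserved rows, the two vectors differ with probability $O(\lambda)$. All entries have uniformly bounded moments and the rows are independent. So $\xi_{ij}-\E\xi_{ij}$ has bounded moments of every order for $i\ne j$.

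If $i$ and $j$ are in different groups, then
\[
\E\xi_{ij}=K_{\bar\imath\bar\jmath}+O(p^{-1/2}+\sqrt p\,\lambda^4)=K_{\bar\imath\bar\jmath}+o(1),\qquad\operatorname{Var}(\xi_{ij}-\xi^0_{ij})=O(\sqrt\lambda+p^{-1/2}).
\]
If $i\ne j$ are in the same group, then $\E\xi_{ij}=\sqrt s\,Y_{\bar\imath\bar\jmath}+O(1)$. By (C.Growth), $n^{-1/2}k(\xi_{ij})\to\psi(Y_{\bar\imath\bar\jmath})$ in $L^2$.

Let $K^{(n)}_{ij}=K_{\bar\imath\bar\jmath}$, and let $S^{(n)}$ be block diagonal with one copy of $\psi(Y)$ for each group. Both are zero on the leftover indices. Given $\eps>0$, choose $T$ so large that $(k-k_T)^2$ has mean at most $\eps^2$ at each $\zeta+K_{\bar\imath\bar\jmath}$, and at each $\xi_{ij}$ with $i,j$ in different groups. Take $g$ from Lemma~\ref{lem:smooth}, with $\eps^2$ in place of $\eps$. The estimates above and \eqref{eq:dist} give
\[
\limsup\E\,d\big(A,\ A_g(\xi^0+K^{(n)})+S^{(n)}\big)\le C\eps.
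\]
Lemma~\ref{lem:LLN} applies to the second matrix. The joint moments of $S^{(n)}$ and the coordinate projections onto the $q$ positions converge to those of $\psi(Y),e_1,\dots,e_q$. Hence $\mu_g(K^{(n)},S^{(n)})\to\mu_g(K,\psi(Y))$. By \eqref{eq:stab}, this limit is within $2\eps$ of $\mu_{K,Y}$. Letting $\eps\to0$ proves \eqref{eq:lowgoal}, and completes the proof of Thm.~\ref{thm:main}.\qed

\section{Summary and Discussion}\label{sec:disc}

Thm.~\ref{thm:main} gives the exponential rate at which the spectrum of a kernel matrix departs from its limit. At speed $n^{1+1/r}$, every atypical spectrum comes from a positive semidefinite shift of the inner products together with a sparse set of large inner products. The Wishart-plus-Wigner model predicts the typical spectrum, but it does not predict these probabilities.

Some cases remain open. The theorem does not identify the true speed for polynomials of degree at most $\lceil\ell\rceil$, or for kernels of at most linear growth when $\ell\le1/2$, apart from the cases covered by Cor.~\ref{cor:speed}. For non-integer $\ell$ we have not classified the kernels for which $\nu$ is constant. Kernels with a local singularity, such as the example $|y|^{-1/4}$ of \cite{CS}, are covered only by Prop.~\ref{prop:CS}. We have not treated data with dependent coordinates. Finally, we have solved the variational problem \eqref{eq:I} only in the situations of Sec.~\ref{sec:ex}.

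\appendix

\section{Properties of the Rate Function}\label{app:rate}

\begin{lemma}\label{lem:good}
For each $M<\infty$, the family $\{\mu_{K,Y}:\cC(K,Y)\le M\}$ is tight. The function $I$ has compact level sets, and vanishes exactly at $\mu_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Jb}, a pattern of cost at most $M$ has $\tr K+\|Y\|_F^2/q\le CM$. So the set $V=\{i:K_{ii}+\sum_jY_{ij}^2\le R\}$ satisfies $|V^c|/q\le CM/R$. For $i,j\in V$ we have $|K_{ij}|\le R$ and $\sum_{j'}\psi(Y_{ij'})^2\le CR^r$.

Set the entries of $K$ and $Y$ outside $V\times V$ to zero. By \eqref{eq:stab} this moves the law by at most $CM/R$. The second moment of the new law is bounded in terms of $R$. Since $R$ is arbitrary, the family is tight. The function $I$ is lower semicontinuous by its definition, so its level sets are compact.

Taking $R=\sqrt M$, we also get
\[
d(\mu_{K,Y},\mu_0)\le C\sqrt M+\Big(\sup_{|t|\le\sqrt M}\E[k(\zeta+t)-k(\zeta)]^2+CM^{r/2}\Big)^{1/2}.
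\]
This tends to $0$ with $M$, because translation is continuous in $L^2_{\rm loc}$ and $k$ has polynomial growth. So $I(\mu)=0$ forces $\mu=\mu_0$. The zero pattern gives $I(\mu_0)=0$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:speed}]
By Lemma~\ref{lem:good}, $I$ is bounded away from zero on $\{d(\cdot,\mu_0)\ge\eps\}$. It remains to find a pattern of finite cost whose law is not $\mu_0$.

In case (i), take $K=0$ and any $Y$ with $\psi(Y)\ne0$. This increases the second moment. In the other cases take $q=1$ and $K=t\ge0$. The law has second moment $\nu(t)$ and third moment $\beta a(t)^3$. This settles (iii). For (ii), note that $\sqrt{l!}\,a_l(t)$ is the $l$-th derivative of the smooth function $\E k(\zeta+t)$. If $a_\ell$ were constant on $[0,\infty)$, then $a_l(0)=0$ for all $l>\ell$, and $k$ would be a.e.\ a polynomial of degree at most $\ell$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:nonuniv}]
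Remark~\ref{rk:J} gives $I(\mu_t)\le\tau t/(2\sigma^2)$. Take patterns whose laws tend to $\mu_t$ and whose costs tend to $I(\mu_t)$. By \eqref{eq:Jb}, $\tr K\le t+o(1)$ along this sequence. Since $\psi=0$, the matrix $Y$ does not affect the law.

The second moment of $\mu_{K,0}$ is $q^{-2}\sum\nu(K_{ij})$. By the free moment--cumulant formula, its fourth moment is at most $(2+\beta^2)\sup\nu^2$. So the second moments converge to $\nu(t)$. The function $\nu(t)=\E k(\zeta+t)^2-\sum_{l<\ell}a_l(t)^2$ has a bounded second derivative, and $q^{-2}\sum K_{ij}^2\le(\tr K)^2$. Taylor's formula and $\nu'(0)\ne0$ therefore give $q^{-2}\sum K_{ij}=t+O(t^2)+o(1)$. Since $\tr K\ge q^{-2}\sum K_{ij}$, the lower bound follows from \eqref{eq:Jb}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:sparse}]
Finite cost forces $K=0$, so $I$ does not involve $P_0$. The law is $\mu_0\boxplus ESD_S$, where $S=\psi(Y)$. By concavity of $y\mapsto y^{1/r}$,
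\[
\Tr|S|^{2/r}\le\sum_i\Big(\sum_jS_{ij}^2\Big)^{1/r}\le\sum_{i,j}|S_{ij}|^{2/r}\le c_*^{2/r}\|Y\|_F^2.
\]
So $ESD_S$ is tight along any sequence of bounded cost. The map $\rho\mapsto\mu_0\boxplus\rho$ is weakly continuous, and it is injective because Voiculescu transforms add \cite{BeV}. Passing to a limit point and using Fatou's lemma gives the form of $\mu$ and the inequality.

A symmetric $\rho$ can be approximated, weakly and in this moment, by spectra of direct sums of $2$-by-$2$ blocks with zero diagonal. Choose the sign of the entries of $Y$ so that $|\psi(Y_{ij})|=c_*|Y_{ij}|^r$. Then all the inequalities above are equalities.
\end{proof}

\section{Proof of Prop.~\ref{prop:CS}}\label{app:CS}

It suffices to prove the first statement along subsequences on which every $a_{l,p}$ converges to some $a_l$. The coefficients of the orthonormal polynomials of $\xi_{12}$ converge to those of $h_l$ \cite[Lemma 4.1]{CS}. Fix $\delta>0$. By the uniform convergence of the expansion, if $L$ is large then $f=\sum_{l\le L}a_lh_l$ and $g=k(\cdot\,;p)-f$ satisfy $\E g(\xi_{12})^2\le\delta^3$ for large $p$. We also take $L$ so large that the limit law for $f$ is within $\eps$ of $\mu_0$.

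Call $i$ \emph{heavy} if $\E[g(x_i^Tx'/\sqrt p)^2\,|\,x_i]>\delta^2$, where $x'$ is an independent data vector. Call $j$ \emph{bad} if it is heavy, or if the sum of $g(\xi_{ij})^2$ over non-heavy $i<j$ exceeds $\delta n$. Given $x_1,\dots,x_{j-1}$, the index $j$ is bad with probability at most $2\delta$, by Markov's inequality. So the probability of more than $\eps n$ bad indices is at most $2^n(2\delta)^{\eps n}$.

Otherwise, by \eqref{eq:dist}, $A$ is within $\eps+\sqrt{2\delta/\gamma}$ of the kernel matrix of $f$ in the distance $d$. Thm.~\ref{thm:main} applies to the polynomial $f/\sqrt\gamma$. For small $\delta$ we obtain
\[
\limsup n^{-1}\log P\big(d(ESD_A,\mu_0)>4\eps\big)\le\log2+\eps\log(2\delta).
\]
Now let $\delta\to0$.

For the converse, put $\eps_n=\max(e^{-\sqrt{\omega_n}},1/n)$, $\Delta=[0,\eps_n/n]$ and $k(y;p)=\sqrt p\,(\1_\Delta(y)-P(\xi_{12}\in\Delta))$. The variance is $O(\eps_n)$, so the conditions hold with $\mu_0=\delta_0$. Up to rank one and an $o(1)$ multiple of the identity, $A$ is the adjacency matrix of the graph $\{\xi_{ij}\in\Delta\}$.

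Reveal the vectors in order, requiring throughout that $|x_i^Tx_j/p-\1_{i=j}|\le1/4$. At each step this requirement fails with conditional probability $O(ne^{-cp})$. Given the past, the new $\xi_{ij}$ are jointly Gaussian. A given earlier vertex is a neighbor of $j$ with probability of order $\eps_n/n$, and two given vertices are both neighbors with probability $O(\eps_n^2/n^2)$. So $j$ has no earlier neighbor with probability $1-o(1)$. With probability at least $c\eps_n$ it has exactly one, which lies in any prescribed set of at least $n/5$ earlier vertices.

Ask that each $j\in(n/2,3n/4]$ have exactly one earlier neighbor, a still isolated vertex among the first $n/2$. Ask that every other $j$ have no earlier neighbor. This has probability at least $(c\eps_n)^n\ge e^{-n\omega_n}$. The graph is then a matching, and $ESD_A\to\frac12\delta_0+\frac14(\delta_1+\delta_{-1})$.\qed

\section{Proof of Lemma \ref{lem:LLN}}\label{app:LLN}

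Take any sequence $(K,S)\in\mathcal D_n(N)$. Let $E_1,\dots,E_N$ be the coordinate projections onto the classes of $K$. Note that $\|S\|\le N^2$. Passing to a subsequence, we may assume that the joint moments of $S,E_1,\dots,E_N$ converge, and that the block values of $K$ converge to numbers $t_{mm'}$. Since $g$ is Lipschitz, we may replace the block values by these limits.

In the second term of $F_{K,S}$, the average has mean $o(1)$ by the central limit theorem. Its variance is $O(1/n)$, because disjoint pairs are independent. It remains to treat the first term. In this appendix $a_l(t)$ are the Hermite coefficients of $g(\cdot+t)$.

{\bf Step 1. Multilinear features.} As in \cite{CS,DLMY}, we truncate the Hermite expansion and keep its multilinear part. The variable $\xi_{12}$ is asymptotically normal and has bounded moments. Hence
\[
\E\Big(g(\xi_{12}+t)-\sum_{l\le L}a_l(t)h_l(\xi_{12})\Big)^2\to\sum_{l>L}a_l(t)^2.
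\]
By \eqref{eq:dist}, we may truncate at a fixed $L$, both in the matrix and in \eqref{eq:free}. The term $l=0$ has bounded rank up to an $o(1)$ diagonal, so it can be dropped.

Let $N_l=\binom pl$. Let $\Phi_{i,l}\in\R^{N_l}$ list the products of $l$ distinct coordinates of $x_i$, and put $\pi_m=\sum_\alpha(x_{\alpha i}x_{\alpha j}/\sqrt p)^m$ for $i\ne j$. As formal power series,
\[
\sum_lp^{-l/2}\,\Phi_{i,l}^T\Phi_{j,l}\,z^l=\exp\Big(\sum_{m\ge1}(-1)^{m-1}\pi_mz^m/m\Big).
\]
Here $\pi_1=\xi_{ij}$, while $\pi_2\to1$ and $\pi_m\to0$ for $m\ge3$, in all moments. Compare with the identity $e^{z\xi-z^2/2}=\sum_lh_l(\xi)z^l/\sqrt{l!}$. We get $N_l^{-1/2}\Phi_{i,l}^T\Phi_{j,l}-h_l(\xi_{ij})\to0$ in $L^2$. So it suffices to study $S+B$, where
\[
B_{ij}=\1_{i\ne j}\sum_{l=1}^La_l(K_{ij})(nN_l)^{-1/2}\Phi_{i,l}^T\Phi_{j,l}.
\]
The vectors $\Phi_i=(\Phi_{i,l})_{1\le l\le L}$ are independent and centered, with identity covariance.

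{\bf Step 2. Gaussian features.} We replace the $\Phi_i$ by standard Gaussian vectors, one at a time, by Lindeberg's method. Fix $z$ with $\Im z>0$. Consider the step at index $i$, either before or after the replacement. Let $G$ be the resolvent of the minor without $i$. Let $v=(B_{ji})_{j\ne i}$ and $f=v+(S_{ji})_{j\ne i}$. By Schur's formula,
\begin{equation}\label{eq:schur}
\Tr(S+B-z)^{-1}-\Tr G=\frac{1+f^TG^2f}{S_{ii}-z-f^TGf}.
\end{equation}
The ratio is at most $1/\Im z$ in modulus, and its denominator has imaginary part at most $-\Im z$. Given the other features, the conditional means of the numerator and the denominator do not change under the replacement.

We show that for $G'\in\{G,G^2\}$ the expected conditional variance of $f^TG'f$ is $o(1)$, uniformly in $i$. Each replacement then changes \eqref{eq:schur} by $o(1)$ in $L^1$. All $n$ replacements together change the Stieltjes transform by $o(1)$ in $L^1$.

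Let $y_\alpha$ be the independent variables underlying $\Phi_i$. They are either the coordinates of $x_i$ or the Gaussian coordinates. The vector $v$ is affine in each $y_\alpha$. Put $\Gamma_{\alpha\alpha'}=\partial_\alpha v^T\partial_{\alpha'}v$, and let $f^{(\alpha)}$ be the value of $f$ at $y_\alpha=0$. As a function of $y_\alpha$, the form $f^TG'f$ is a constant plus
\[
2y_\alpha\,\partial_\alpha v^TG'f^{(\alpha)}+y_\alpha^2\,\partial_\alpha v^TG'\partial_\alpha v.
\]
By Jensen's inequality, $\E|\partial_\alpha v^TG'f^{(\alpha)}|^2\le\E|\partial_\alpha v^TG'f|^2$. The Efron--Stein inequality therefore bounds the expected conditional variance by
\[
O(1)\sum_\alpha\E\big(|\partial_\alpha v^TG'f|^2+|\partial_\alpha v|^4\big)\le O(1)\,\E\big(\|\Gamma\|_F|f|^2+\|\Gamma\|_F^2\big).
\]

For multilinear polynomials of bounded degree in independent centered variables with unit variance and bounded fourth moments, the $L^4$ norm is at most a constant times the $L^2$ norm \cite[Sec.~3]{MOO}. Apply this to $v_j$ and $\partial_\alpha v_j$, and use $\sum_\alpha\E(\partial_\alpha v_j)^2\le L\,\E v_j^2=O(1/n)$. This gives $\E|f|^4=O(1)$ and $\E|\nabla v_j|^4=O(n^{-2})$.

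Now $\|\Gamma\|_F^2=\sum_{j,j'}(\nabla v_j^T\nabla v_{j'})^2$, and the $\nabla v_j$ are independent given $y$. So a term with $j\ne j'$ has expectation $\E\Tr\Sigma_j\Sigma_{j'}$, where
\[
(\Sigma_j)_{\alpha\alpha'}=\frac1n\sum_{l=1}^L\frac{a_l(K_{ij})^2}{N_l}\,\partial_\alpha\Phi_{i,l}^T\partial_{\alpha'}\Phi_{i,l}.
\]
If $\Phi_i$ consists of monomials, the $p$ diagonal entries of $\Sigma_j$ are $O(1/(np))$ in $L^2$, and the other entries are $O(1/(np^2))$. If $\Phi_i$ is Gaussian, $\Sigma_j$ is diagonal, with $N_l$ entries of size $O(1/(nN_l))$ for each $l$. In both cases $\E\|\Sigma_j\|_F^2=O(n^{-2}p^{-1})$. Hence $\E\|\Gamma\|_F^2=O(1/n+1/p)$, as required.

{\bf Step 3. Freeness.} Let $X_l$ be the $N_l$-by-$n$ matrix of Gaussian features of degree $l$, and put $W_l=(nN_l)^{-1/2}(X_l^TX_l-N_l)$. Its diagonal entries are $O(n^{-1/2})$ in $L^2$. So, up to a negligible diagonal,
\[
B=\sum_{l=1}^L\sum_{m,m'}a_l(t_{mm'})E_mW_lE_{m'}.
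\]
If $l<\ell$, then $W_l$ is a matrix of rank $o(n)$ plus an $o(1)$ multiple of the identity, so it can be dropped. If $l\ge\ell$, then $\|W_l\|=O(1)$ almost surely. Its spectral distribution converges to that of $\cW$ when $l=\ell$ \cite{BS}, and to the standard semicircle law when $l>\ell$ \cite{BY}.

Independent orthogonally invariant matrices with bounded norms and convergent moments are asymptotically free from each other and from any bounded deterministic family with convergent joint moments \cite{CoS}. So the joint limit is unchanged if the $W_l$ with $l>\ell$ are replaced by independent GOE matrices. Their total contribution then has the law of a single GOE matrix whose $(m,m')$ block is multiplied by $(\sum_{\ell<l\le L}a_l(t_{mm'})^2)^{1/2}$. Applying asymptotic freeness again, the moments of $S+B$ and those of the truncated element \eqref{eq:free} have the same limits. These limits determine a compactly supported law. Letting $L\to\infty$ proves the lemma.\qed

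\begin{thebibliography}{99}
\small
\bibitem{BS} Z. Bai and J. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.
\bibitem{BY} Z. Bai and Y. Yin. Convergence to the semicircle law. \emph{Ann. Probab.} 16 (1988).
\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem{BeV} H. Bercovici and D. Voiculescu. Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} 42 (1993).
\bibitem{BiV} P. Biane and D. Voiculescu. A free probability analogue of the Wasserstein metric on the trace-state space. \emph{Geom. Funct. Anal.} 11 (2001).
\bibitem{BC} C. Bordenave and P. Caputo. A large deviation principle for Wigner matrices without Gaussian tails. \emph{Ann. Probab.} 42 (2014).
\bibitem{CZ} Y. Cao and Y. Zhu. Spectra of sparse high-dimensional random geometric graphs. arXiv:2507.06556.
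\bibitem{CS} X. Cheng and A. Singer. The spectrum of random inner-product kernel matrices. \emph{Random Matrices Theory Appl.} 2 (2013), 1350010. arXiv:1202.3155.
\bibitem{CoS} B. Collins and P. \'Sniady. Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} 264 (2006).
\bibitem{DLW} P. Deka, F. Luo and B. Wu. Rare event probabilities in random geometric graphs. arXiv:2510.09196.
\bibitem{DV} Y. Do and V. Vu. The spectrum of random kernel matrices: universality results for rough and varying kernels. \emph{Random Matrices Theory Appl.} 2 (2013), 1350005.
\bibitem{DLMY} S. Dubova, Y. M. Lu, B. McKenna and H.-T. Yau. Universality for the global spectrum of random inner-product kernel matrices in the polynomial regime. arXiv:2310.18280.
\bibitem{ElK} N. El Karoui. The spectrum of kernel random matrices. \emph{Ann. Statist.} 38 (2010).
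\bibitem{FM} Z. Fan and A. Montanari. The spectral norm of random inner-product kernel matrices. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19 (1999).
\bibitem{GH} A. Guionnet and J. Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020).
\bibitem{GL} A. Guntuboyina and H. Leeb. Concentration of the spectral measure of large Wishart matrices with dependent entries. \emph{Electron. Commun. Probab.} 14 (2009).
\bibitem{HP} F. Hiai and D. Petz. Eigenvalue density of the Wishart matrix and large deviations. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 1 (1998).
\bibitem{LY} Y. M. Lu and H.-T. Yau. An equivalence principle for the spectrum of random inner-product kernel matrices with polynomial scalings. arXiv:2205.06308.
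\bibitem{Mar} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24 (1996).
\bibitem{MS} J. Mingo and R. Speicher. \emph{Free Probability and Random Matrices}. Springer, 2017.
\bibitem{Mis} T. Misiakiewicz. Spectrum of inner-product kernel matrices in the polynomial regime and multiple descent phenomenon in kernel ridge regression. arXiv:2204.10425.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010).
\bibitem{RV} M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} (2015).
\end{thebibliography}

\end{document}
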